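\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\spn}{span}

\title{One Point and One Variable at a Time:\\
A Short Proof of the Sample Bound\\ for Randomized Multivariate Cubatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $D$ test functions on a product probability space, one can look for a cubature formula with positive weights among independent random points. Hayakawa, Oberhauser and Lyons proved that, for test functions of bounded degree, a constant multiple of $D$ points succeeds with probability at least one half, however many variables there are. We give a short proof of this theorem and of the $L^4$--$L^2$ inequality behind it. The geometric step deletes one sample point and the analytic step integrates out one variable. The only tools are the theorems of Carath\'eodory and Fubini and H\"older's inequality. The proof covers polynomial cubature, cubature on Wiener space and kernel quadrature, and its sample bound needs only square-integrable test functions.
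\end{abstract}

\section{Introduction}

Let $X$ be a random variable and let $\bphi=(\varphi_1,\ldots,\varphi_D)$ be a vector of test functions with $\bphi(X)$ integrable. A positive cubature formula consists of points $x_j$ and weights $w_j\ge0$, with sum one, such that
\[
  \sum_j w_j\bphi(x_j)=\E{\bphi(X)}.
\]
The test functions may be monomials, iterated integrals of a path, or eigenfunctions of a kernel. In each case the difficulty is to find the points.

\paragraph{Random Convex Hulls.}
Hayakawa \cite{Hay21} proposed searching among independent copies $X_1,\ldots,X_N$ of $X$. These support a positive cubature formula exactly when
\begin{equation}\label{eq:event}
  \E{\bphi(X)}\in\cv\{\bphi(X_1),\ldots,\bphi(X_N)\},
\end{equation}
and the weights can then be found by linear programming. The cost of the method is governed by how large $N$ must be for \eqref{eq:event} to be likely.

\paragraph{Hypercontractivity.}
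Hayakawa, Oberhauser and Lyons \cite{HOL} showed that $N\ge C_mD$ suffices for test functions of degree at most $m$ on a product space, where $C_m$ does not depend on the number of variables. They state this informally as their Theorem~1, and their formal main result, Theorem~8, is a dimension-free comparison of $L^4$ and $L^2$ norms.\footnote{Statement numbers for \cite{HOL} refer to the arXiv version of October 2022.} To prove it, they attach an operator to a graded function space, show that it is hypercontractive in one variable, tensorize by Minkowski's integral inequality, and return to moments. The passage from moments to \eqref{eq:event} is taken from \cite{HLO}, where it rests on a bound in terms of Tukey depth and on the Berry--Esseen theorem. For Wiener space they also quote Gaussian hypercontractivity.

\paragraph{Contribution.}
We prove both the norm comparison and the sample bound without any of these inputs. Let $(\X,\mu)$ be a probability space and let $V\subset L^2(\mu)$ be a finite-dimensional space of real functions that contains the constants. For $d\ge1$ and $m\ge0$, put
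\[
  V_{d,m}:=\spn\{f_1(x_1)\cdots f_d(x_d)\mid f_i\in V,\ \text{at most $m$ of the $f_i$ are nonconstant}\}.
\]
We write $\nm{\cdot}_p$ for the $L^p$ norm, which on $V_{d,m}$ is taken with respect to $\mu^{\otimes d}$.

\begin{thm}\label{thm:main}
There is a constant $A\ge1$, depending only on $V$ and $\mu$, such that the following hold for all $d$ and $m$.
\begin{itemize}
\item[\rm(a)] If $V\subset L^4(\mu)$, then $\nm{f}_4\le A^{m/2}\nm{f}_2$ for all $f\in V_{d,m}$.
\item[\rm(b)] $\nm{f}_2\le A^m\nm{f}_1$ for all $f\in V_{d,m}$.
\item[\rm(c)] If $\varphi_1,\ldots,\varphi_D\in V_{d,m}$ and $X\sim\mu^{\otimes d}$, then \eqref{eq:event} fails with probability at most $4A^{2m}(D+1)/(N+1)$. In particular, it holds with probability at least $1/2$ for all $N\ge16A^{2m}D$.
\end{itemize}
When $V\subset L^4(\mu)$ has orthonormal basis $1,e_1,\ldots,e_r$, one can take $A=\max\{1,\,4\nm{e_1^2+\cdots+e_r^2}_2\}$.
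\end{thm}

Part (a) contains \cite[Theorem~8]{HOL}, as we check in Section~\ref{sec:grp}. Parts (b) and (c) do not assume fourth moments.

\begin{eg}
The three cases of \cite[Theorem~1]{HOL} come from three choices of $V$.
\begin{itemize}
\item \textbf{Classical cubature}: the univariate polynomials of degree at most $m$.
\item \textbf{Cubature on Wiener space}: $\spn\{1,x\}$ under the Gaussian measure, with the Brownian increments as variables.
\item \textbf{Kernel quadrature}: the span of the constants and finitely many eigenfunctions.
\end{itemize}
\end{eg}

\paragraph{Related work.}
The closest works are \cite{HOL} and \cite{HLO}. From \cite{HLO} we keep the use of Tukey depth and of the point of the random hull nearest to the target. There the failure probability is controlled by a recursion in $N$, first established for absolutely continuous laws. We replace that analysis by the leave-one-out count from randomized linear programming, which is due to Clarkson \cite{Cla} and is the sampling lemma of G\"artner and Welzl \cite{GW}. It applies to every law directly. In place of Berry--Esseen we use a standard Paley--Zygmund type estimate, as in \cite{Ber}.

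Our induction follows the pattern of the textbook proof of Bonami's lemma \cite{Bon}, \cite[Chapter~9]{OD}. That proof uses the vanishing of third moments, and general product spaces are usually reached through a one-variable inequality and tensorization \cite{MOO}, \cite[Chapter~10]{OD}. We handle skewed variables and several functions per coordinate within the induction itself, by running it on the square of the $L^4$ norm. The two-term inequality \eqref{eq:two} that permits this is a case of Rio's martingale inequality \cite{Rio}, with a worse constant and a one-line proof; see also \cite{RX}. Moment comparisons such as (a) and (b) have a long history \cite{KS,KW}, and passing to exponents below two by duality is classical. Our contribution is the short route through these ideas, together with the weaker hypothesis in (c).

Among recent results, Neumayer, Sch\"afer and Ullrich \cite{NSU} obtain positive formulas for arbitrary test functions from $O(D\log D)$ points drawn from an adapted density, and observe that the logarithm is needed in that generality. Hayakawa \cite{Hay26} uses the depth bound of \cite{HLO} to study approximate membership in the hull.

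\paragraph{Outline.}
Section~\ref{sec:hull} reduces \eqref{eq:event} to a comparison of first and second moments. Section~\ref{sec:hc} gives the moment inequality and recovers the formulation of \cite{HOL}. Section~\ref{sec:app} treats the three examples, and Section~\ref{sec:con} concludes. The entire proof of Theorem~\ref{thm:main} is in Appendix~\ref{sec:proofs}, which does not rely on any of the cited papers.

\section{Random Convex Hulls}\label{sec:hull}

In this section $Z,Z_1,Z_2,\ldots$ are i.i.d.\ random vectors in $\R^D$, and $N\ge1$.

\paragraph{Bounds via Tukey Depth.}
\begin{dfn}
The Tukey depth of $\theta\in\R^D$ is $\alpha_Z(\theta):=\inf_{c\ne0}\P{c^\top(Z-\theta)\le0}$.
\end{dfn}

As long as the hull misses $\theta$, a new point brings it closer to $\theta$ with probability at least $\alpha_Z(\theta)$. On the other hand, at most $D+1$ points of a sample can be indispensable for this distance. Comparing the two facts gives the following bound.

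\begin{prop}\label{prop:depth}
For every $\theta\in\R^D$,
\[
  \alpha_Z(\theta)\,\P{\theta\notin\cv\{Z_1,\ldots,Z_N\}}\le\frac{D+1}{N+1}.
\]
\end{prop}

\paragraph{Bounds via Moments.}
The positive and negative parts of a centered variable have equal mass. This bounds the depth of the mean from below.

\begin{prop}\label{prop:moment}
Let $Z$ be square integrable and $L\ge1$. If $\nm{W}_2\le L\nm{W}_1$ for every $W=c^\top(Z-\E{Z})$ with $c\in\R^D$, then
\[
  \P{\E{Z}\notin\cv\{Z_1,\ldots,Z_N\}}\le\frac{4L^2(D+1)}{N+1}.
\]
The right-hand side is less than $1/2$ for $N\ge16L^2D$.
\end{prop}

\begin{rem}\label{rem:third}
Suppose instead that $\nm{W}_3\le K\nm{W}_2$ for all such $W$. Since $\nm{W}_2^2\le\nm{W}_1^{1/2}\nm{W}_3^{3/2}$, we may take $L=K^3$, so $16K^6D$ points suffice. The bound of \cite{HLO} used in \cite{HOL} is $17(1+9K^6/4)D$.
\end{rem}

\section{Hypercontractivity}\label{sec:hc}

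Given functions $u_0=1,u_1,\ldots,u_r$ on $\X$ and a multi-index $\nu\in\{0,\ldots,r\}^d$, write
\[
  u_\nu(x):=u_{\nu_1}(x_1)\cdots u_{\nu_d}(x_d),\qquad |\nu|:=\#\{i\mid\nu_i\ne0\}.
\]

\begin{prop}\label{prop:hc}
Let $u_1,\ldots,u_r\in L^4(\mu)$ have mean zero, and let $A\ge1$ satisfy $A\ge4\nm{u_1^2+\cdots+u_r^2}_2$. Then, for every $d$ and all real coefficients $c_\nu$,
\[
  \Bigl\lVert\sum_\nu c_\nu u_\nu\Bigr\rVert_4^2\le\sum_\nu A^{|\nu|}c_\nu^2.
\]
\end{prop}

For an orthonormal basis of $V$ this is Theorem~\ref{thm:main}(a). The proposition does not require orthogonality, however, so it also applies to a system in $L^4$ that is dual to the basis. This gives (b) without fourth moments, and (c) then follows from Proposition~\ref{prop:moment}.

\subsection{Generalized Random Polynomials}\label{sec:grp}

We now translate Theorem~\ref{thm:main} into the language of \cite{HOL}. A \emph{generalized random polynomial} $G$ consists of a random variable with law $\mu$, subspaces $Q_0\subset Q_1\subset\cdots$ of $L^2(\mu)$ with $Q_0$ the constants, and numbers $1=\lambda_0>\lambda_1\ge\lambda_2\ge\cdots\ge0$. A function has \emph{degree at most $K$} if it lies in the closure of some $Q_j$ with $\lambda_j\ge1/K$. This requires $K\ge1$. For the product $G^{\otimes d}$, the functions of degree at most $K$ lie in the closed span of the products\footnote{In the definition of the product in the arXiv version of \cite{HOL}, this inequality is printed in the opposite direction. We use the intended one, which makes the spaces increasing.}
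\begin{equation}\label{eq:grp}
  f_1(x_1)\cdots f_d(x_d),\qquad f_i\in Q_{j_i},\quad \lambda_{j_1}\cdots\lambda_{j_d}\ge1/K.
\end{equation}

\begin{cor}\label{cor:grp}
Suppose that the functions of degree at most $K$ for $G$ form a finite-dimensional space $V$. There is a constant $C=C(G,K)$ such that, for every $d$:
\begin{itemize}
\item[\rm(i)] if $V\subset L^4(\mu)$, then $\nm{f}_4\le C\nm{f}_2$ for all $f$ of degree at most $K$ for $G^{\otimes d}$;
\item[\rm(ii)] if $\varphi_1,\ldots,\varphi_D$ have degree at most $K$ for $G^{\otimes d}$ and $X\sim\mu^{\otimes d}$, then \eqref{eq:event} has probability at least $1/2$ for all $N\ge CD$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $m\ge0$ with $\lambda_1^{m+1}<1/K$. In \eqref{eq:grp}, every $\lambda_{j_i}$ is at least $1/K$, so $f_i\in V$. At most $m$ of the $j_i$ are nonzero, so at most $m$ factors are nonconstant. Thus these products lie in $V_{d,m}$, which is finite-dimensional and hence closed. Apply Theorem~\ref{thm:main}.
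\end{proof}

Statement (i) is \cite[Theorem~8]{HOL}.

\section{Applications}\label{sec:app}

\subsection{Classical Polynomial Cubatures}

\begin{cor}
Let $\mu$ be a probability measure on $\R$ with finite moment of order $2m$. There is a constant $C_m$ such that, for every $d$, every $\bphi:\R^d\to\R^D$ whose coordinates are polynomials of degree at most $m$, and $X\sim\mu^{\otimes d}$, the event \eqref{eq:event} has probability at least $1/2$ for all $N\ge C_mD$.
\end{cor}

\begin{proof}
Take $V=\spn\{1,x,\ldots,x^m\}$. A monomial of degree at most $m$ involves at most $m$ variables, so it lies in $V_{d,m}$. Apply Theorem~\ref{thm:main}(c).
\end{proof}

In \cite[Corollary~2]{HOL}, the moment of order $4m$ is assumed finite. Under that assumption, Theorem~\ref{thm:main}(a) also gives \cite[Corollary~1]{HOL}.

\subsection{Cubature on Wiener Space}

Let $B=(B^1,\ldots,B^d)$ be a standard Brownian motion and put $B^0_t=t$. The test functions of Lyons and Victoir \cite{LV} are the Stratonovich integrals
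\[
  I^w(B)=\int_{0<t_1<\cdots<t_k<1}\circ\dd B^{w_1}_{t_1}\cdots\circ\dd B^{w_k}_{t_k},\qquad w\in\{0,\ldots,d\}^k.
\]
A formula of degree $m$ involves only words of length $k\le m$.

\begin{cor}\label{cor:wiener}
If each coordinate of $\bphi(B)\in\R^D$ is a linear combination of the $I^w(B)$ with $w$ of length at most $m$, then \eqref{eq:event}, with $X=B$, has probability at least $1/2$ for all $N\ge16\cdot48^mD$.
\end{cor}

\begin{proof}
We use two basic facts of stochastic calculus (see \cite[Chapters~3 and~5]{KP}). First, $I^w(B)$ is a linear combination of iterated It\^o integrals whose words are no longer than $w$. Second, the iterated It\^o integral with word $(v_1,\ldots,v_l)$ is the $L^2$ limit, as $n\to\infty$, of
\[
  \sum_{1\le j_1<\cdots<j_l\le n}\Delta_{j_1}B^{v_1}\cdots\Delta_{j_l}B^{v_l},
  \qquad \Delta_jB^i:=B^i_{j/n}-B^i_{(j-1)/n}.
\]
Let $\mu$ be the standard Gaussian measure and $V=\spn\{1,x\}$, so that we can take $A=4\nm{x^2}_2=\sqrt{48}$. No term of the sum uses an increment twice. For $l\le m$, the sum is therefore an element of $V_{nd,m}$ evaluated at the $nd$ independent standard Gaussians $\sqrt n\,\Delta_jB^i$, $i\ge1$. Hence each $c^\top(\bphi(B)-\E{\bphi(B)})$ is an $L^2$ limit of such elements. Theorem~\ref{thm:main}(b) passes to $L^2$ limits, so Proposition~\ref{prop:moment} applies with $L=A^m$.
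\end{proof}

\begin{rem}
The constant $17(1+18\cdot8^{m-1})$ in \cite[Corollary~4]{HOL} comes from quoting Gaussian hypercontractivity: $\nm{W}_3\le2^{m/2}\nm{W}_2$ for every $L^2$ limit $W$ of polynomials of degree at most $m$ in jointly Gaussian variables \cite[Chapter~5]{Jan}. With the same input, Remark~\ref{rem:third} gives the smaller constant $16\cdot8^m$. Corollary~\ref{cor:wiener} does not use that input.
\end{rem}

\subsection{Kernel Quadrature for Product Measures}

Let $k$ be a positive definite kernel on $\X$ whose integral operator on $L^2(\mu)$ has eigenvalues $\sigma_\ell\ge0$ and orthonormal eigenfunctions $\psi_\ell$. As in \cite{HOL}, assume that $\sum_\ell\sigma_\ell<\infty$, that every $\sigma_\ell\le1$, and that $\sigma_\ell<1$ when $\psi_\ell$ is nonconstant. For $\delta>0$, let $S_d(\delta)$ be the span of the constants and the products
\[
  \psi_{\ell_1}(x_{i_1})\cdots\psi_{\ell_s}(x_{i_s}),\qquad 1\le i_1<\cdots<i_s\le d,\quad \sigma_{\ell_1}\cdots\sigma_{\ell_s}\ge\delta.
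\]
It contains the eigenfunctions of $k^{\otimes d}$ with eigenvalue at least $\delta$.

\begin{cor}
There is a constant $C=C(k,\mu,\delta)$ such that, for every $d$, all $\varphi_1,\ldots,\varphi_D\in S_d(\delta)$ and $X\sim\mu^{\otimes d}$, the event \eqref{eq:event} has probability at least $1/2$ for all $N\ge CD$. If the $\psi_\ell$ with $\sigma_\ell\ge\delta$ lie in $L^4(\mu)$, then also $\nm{f}_4\le C\nm{f}_2$ on $S_d(\delta)$.
\end{cor}

\begin{proof}
Only finitely many $\ell$ have $\sigma_\ell\ge\delta$. Let $V$ be spanned by the constants and these $\psi_\ell$, and let $\rho\in(0,1)$ bound the eigenvalues of the nonconstant ones. If $\rho^{m+1}<\delta$, then $S_d(\delta)\subset V_{d,m}$ for every $d$. Apply Theorem~\ref{thm:main}.
\end{proof}

The second assertion is \cite[Proposition~7]{HOL}. The first needs no additional integrability of the eigenfunctions.

\section{Concluding remarks}\label{sec:con}

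The dimension-free sample bound rests on two facts. At most $D+1$ sample points determine the distance from the mean to the hull, and the term $g^3h$ vanishes when one variable is integrated out. The product structure enters only through the number of nonconstant factors.

We have not reproved the auxiliary operator inequalities of \cite{HOL}, which our argument does not need and which can give better constants for particular kernels. Likewise, Proposition~\ref{prop:depth} is aimed at success probability $1/2$, whereas \cite{HLO} shows that $3D/\alpha_Z(\theta)$ points fail with probability less than $2^{-D}$. In our setting, $b$ independent batches reduce the failure probability to $2^{-b}$. It would be interesting to determine the best growth of $C_m$ for a given measure.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:depth}}
\begin{proof}
Translate so that $\theta=0$. Call an index $j\le N+1$ \emph{essential} if deleting $Z_j$ strictly increases the distance from $0$ to $\cv\{Z_1,\ldots,Z_{N+1}\}$. By Carath\'eodory's theorem, the point of this hull nearest to $0$ is a convex combination of at most $D+1$ of the $Z_j$, and no other index is essential. By symmetry,
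\[
  \P{N+1\text{ is essential}}\le\frac{D+1}{N+1}.
\]
Now condition on $Z_1,\ldots,Z_N$, and suppose that the point $z$ of their hull nearest to $0$ is nonzero. With conditional probability at least $\alpha_Z(0)$ we have $z^\top Z_{N+1}\le0$. In that case, for small $t>0$,
\[
  |(1-t)z+tZ_{N+1}|^2\le(1-t)^2|z|^2+t^2|Z_{N+1}|^2<|z|^2,
\]
so $N+1$ is essential. Thus the probability above is at least $\alpha_Z(0)\,\P{0\notin\cv\{Z_1,\ldots,Z_N\}}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}
\begin{proof}
Since $\E{W}=0$, the Cauchy--Schwarz inequality gives
\[
  \nm{W}_2\le L\nm{W}_1=2L\,\E{|W|\mathbf 1_{\{W\le0\}}}\le2L\nm{W}_2\,\P{W\le0}^{1/2}.
\]
Hence $\P{W\le0}\ge1/(4L^2)$, which is also true if $W=0$ almost surely. So $\alpha_Z(\E{Z})\ge1/(4L^2)$, and Proposition~\ref{prop:depth} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hc}}
\begin{proof}
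We use induction on $d$. For $d=0$ the sum is a constant and equality holds. For $d\ge1$, write $f=\sum_\nu c_\nu u_\nu$ as $g+h$, where
\[
  g=q_0,\qquad h=\sum_{k=1}^ru_k(x_d)\,q_k,\qquad q_k=\sum_{\nu'\in\{0,\ldots,r\}^{d-1}}c_{(\nu',k)}u_{\nu'}(x_1,\ldots,x_{d-1}).
\]
Integrating in $x_d$ first shows that $\E{g^3h}=0$. Expand $(g+h)^4$, and use $4gh^3\le2g^2h^2+2h^4$ and then Cauchy--Schwarz:
\begin{equation}\label{eq:two}
  \E{f^4}\le\E{g^4}+8\,\E{g^2h^2}+3\,\E{h^4}\le\bigl(\nm{g}_4^2+4\nm{h}_4^2\bigr)^2.
\end{equation}
Pointwise, $h^2\le\bigl(\sum_{k\ge1}u_k(x_d)^2\bigr)\bigl(\sum_{k\ge1}q_k^2\bigr)$, and the two factors are independent. Taking $L^2$ norms gives $4\nm{h}_4^2\le A\sum_{k\ge1}\nm{q_k}_4^2$. Therefore
\[
  \nm{f}_4^2\le\nm{q_0}_4^2+A\sum_{k=1}^r\nm{q_k}_4^2\le\sum_\nu A^{|\nu|}c_\nu^2,
\]
where the last step is the induction hypothesis for each $q_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
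\begin{proof}
Let $e_0=1,e_1,\ldots,e_r$ be an orthonormal basis of $V$. Choose $u_0=1,u_1,\ldots,u_r\in L^4(\mu)$ with $\int u_ke_l\dd\mu=\delta_{kl}$. If $V\subset L^4(\mu)$, take $u_k=e_k$. In general such functions exist because the linear map $u\mapsto(\int ue_l\dd\mu)_{l=0}^r$ from $L^4(\mu)$ to $\R^{r+1}$ is onto: otherwise some nonzero element of $V$ would be orthogonal to all of $L^4(\mu)$, including its own sign. The case $l=0$ shows that $u_1,\ldots,u_r$ have mean zero. Put $A=\max\{1,\,4\nm{u_1^2+\cdots+u_r^2}_2\}$.

Expand $f\in V_{d,m}$ as $\sum_{|\nu|\le m}c_\nu e_\nu$, and set $f^*=\sum_{|\nu|\le m}c_\nu u_\nu$. By Fubini's theorem and Proposition~\ref{prop:hc},
\[
  \E{ff^*}=\sum_\nu c_\nu^2=\nm{f}_2^2,\qquad \nm{f^*}_4\le A^{m/2}\nm{f}_2.
\]
If $V\subset L^4(\mu)$, then $f^*=f$, which proves (a). H\"older's inequality with exponents $2,4,4$ gives
\[
  \nm{f}_2^2\le\E{|f|^{1/2}\,|f|^{1/2}\,|f^*|}\le\nm{f}_1^{1/2}\nm{f}_2^{1/2}\nm{f^*}_4\le A^{m/2}\nm{f}_1^{1/2}\nm{f}_2^{3/2},
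\]
which proves (b). Finally, each $c^\top(\bphi-\E{\bphi(X)})$ lies in $V_{d,m}$, so (c) is Proposition~\ref{prop:moment} with $Z=\bphi(X)$ and $L=A^m$.
\end{proof}

\end{document}
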